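\documentclass[a4paper, 11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\U}{\mathcal{U}}
\DeclareMathOperator{\Var}{Var}

\title{Cycles in a random 2-factor of a random regular graph:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ count the cycles of a uniform 2-factor of a random $d$-regular graph $G$, with $d\ge3$ fixed. Adler and Haber found the exact distribution of $X$ when the pairing and the 2-factor are drawn together. They also proved limit theorems for the mean, variance, and distribution of $X$, and for the probability that $X=1$, conditionally on $G$. We give a short, self-contained proof of these results. One counting identity yields the first moment, the short-cycle moments, and the second moment of the cycle generating polynomial. The second moment becomes an integral in one variable, whose dominant point is found by concavity for all $d\ge3$ at once. The argument also determines the conditional variance to constant order.
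\end{abstract}

\section{Introduction}

A \emph{2-factor} is a family of vertex-disjoint cycles that together visit all vertices of a graph; when there is only one cycle, it is a Hamilton cycle. Robinson and Wormald \cite{rw1992,rw1994} introduced small subgraph conditioning to show that random regular graphs are Hamiltonian. The method gives the limit distributions of the numbers of Hamilton cycles \cite{frieze1996,janson1995} and of 2-factors \cite{robalewska1996}; see \cite{wormald1999} for a survey. Recently, Adler and Haber \cite{ah} determined how many cycles a random 2-factor has. Their proof classifies the overlaps of two 2-factors and evaluates the resulting double sum by a two-dimensional Laplace method, with a boundary analysis and a separate treatment of $d=3$. It then uses Janson's theorem, a compactness argument for random holomorphic functions, contiguity, and the known limit law for Hamilton cycles. The purpose of this note is to reach their conclusions more directly.

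Throughout, $d\ge3$ is fixed, $P$ is a pairing on $n$ vertices of degree $d$, and $X=X(F)$ counts the cycles of a 2-factor $F\subseteq P$. With $\gamma$ denoting Euler's constant, put
\[
Z(u)=\sum_{F\subseteq P}u^{X(F)},\qquad
\mu_n=\tfrac12\log n+\tfrac\gamma2+\log2-\tfrac34,\qquad
\sigma_n=\sqrt{\tfrac12\log n}.
\]

The first step is a formula for $\E[Z(u)\mid H\subseteq P]$, valid for any set $H$ of disjoint pairs (Lemma~\ref{lem:count}). Taking $H$ empty gives the exact distribution of $X$ for a uniform pair $(P,F)$ (Theorem~\ref{thm:pgf}). Taking $H$ of bounded size gives the correlation of $Z(u)$ with the short cycles (Lemma~\ref{lem:short}).

Second, taking $H$ to be a 2-factor gives $\E[Z(u)Z(v)]$ (Proposition~\ref{prop:second}), and this is the main saving. A beta integral expresses this moment through a $2\times2$ matrix depending on one parameter $t$. The only optimisation needed is over $t$, and the maximiser is the value of $t$ that already occurs for short cycles.

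Third, we read these moments on the circle $|u|=\frac32$, which surrounds both $u=0$ (Hamilton cycles) and $u=1$ (all 2-factors). Cauchy's formula and an $L^2$ approximation then give the main result, Theorem~\ref{thm:main}. For a uniform simple $d$-regular graph $G$, each of
\[
\sqrt n\,\Prob(X=1\mid G),\qquad \E[X\mid G]-\mu_n,\qquad \Var(X\mid G)-\mu_n
\]
has an explicit limit distribution, and the law of $(X-\mu_n)/\sigma_n$ given $G$ tends to $N(0,1)$ in probability. These are the four conditional results of \cite{ah}, with their estimate $\Var(X\mid G)=\sigma_n^2(1+o_p(1))$ sharpened. We assume no result of \cite{ah}, no small subgraph conditioning theorem, and no earlier variance computation.

The plan of comparing $Z(u)$, for complex $u$, with a product over short cycles is that of \cite{ah}, as are the constants $\delta_i(u)$ below. Closing paths into cycles by a random matching is a classical process, studied by Pippenger \cite{pippenger2013}. Transfer matrices are the usual tool for short cycles \cite{janson1995,ah}, and Johnson and Paquette \cite{jp} used two-colourings of a cycle and a $2\times2$ transfer matrix for the second moment of the number of Hamilton cycles. For the unweighted number of regular factors, Adler and Haber \cite{ahk} reduce the second moment to a one-dimensional sum, which they evaluate by tilting and a local limit theorem; that reduction does not record cycles. Our $L^2$ step is a variant of Janson's argument \cite{janson1995}, with polynomials in place of conditional expectations, as in the low-degree method \cite{kwb}.

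\section{Pairings and partial pairings}\label{sec:model}

Assume that $dn$ is even, and set
\[
k=d-2,\qquad m=kn/2\in\mathbb Z.
\]
Give each vertex of $[n]$ its own $d$ points. A \emph{partial pairing} $H$ is a set of disjoint pairs of points, viewed also as a multigraph on $[n]$. We write $\deg_Hx$ for the number of points of $x$ covered by $H$, and $V(H)$ for the set of vertices of positive degree. Loops and double edges are cycles of lengths $1$ and $2$. If all degrees are at most $2$, then $X(H)$ is the number of cycles of $H$. A \emph{2-factor} is a partial pairing with all degrees $2$, and a \emph{pairing} is one with all degrees $d$; the latter has $m+n$ pairs.

The symbols $\Prob$ and $\E$ refer to a uniform pairing $P$, and $X_i$ is its number of $i$-cycles. Given $X_1=X_2=0$, the graph $G$ of $P$ is a uniform simple $d$-regular graph \cite{bollobas1980}, since each such graph arises from $d!^n$ pairings, and the 2-factors of $G$ correspond bijectively to those contained in $P$. We use $\Prob_*$, $\E_*$, and $\Var_*$ when the pair $(P,F)$, with $F\subseteq P$ a 2-factor, is uniform. Finally, let
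\[
M_u(j)=u(u+2)\cdots(u+2j-2)=\frac{2^j\,\Gamma(j+\frac u2)}{\Gamma(\frac u2)},\qquad M_u(0)=1,
\]
so that $2j$ points have $M_1(j)$ perfect matchings.

\section{A counting identity and the exact distribution}\label{sec:exact}

\begin{lemma}\label{lem:count}
For every partial pairing $H$ and every $u\in\mathbb C$,
\begin{equation}\label{eq:count}
\begin{aligned}
\E[Z(u)\mid H\subseteq P]
=\sum_{S}u^{X(S)}&\prod_{x\in[n]}\binom{d-\deg_Hx}{2-\deg_Sx}\\
&\times M_u(n-|S|)\,\frac{M_1(m-|H\setminus S|)}{M_1(m+n-|H|)},
\end{aligned}
\end{equation}
where $S$ runs over the subsets of $H$ of maximum degree at most $2$ for which the product is nonzero.
\end{lemma}

\begin{proof}
Suppose that the $2j$ ends of $j$ disjoint paths are matched in all possible ways, and that each resulting cycle has weight $u$. The total weight is $M_u(j)$. Indeed, a specified end is either joined to the other end of its own path, which closes a cycle, or to one of $2j-2$ other ends, which merges two paths. In both cases $j-1$ paths remain.

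Now classify the 2-factors $F$ compatible with $H$ by $S=F\cap H$. The multigraph $([n],S)$ consists of $X(S)$ cycles and $n-|S|$ paths, isolated vertices included. At each vertex $x$, choose the $2-\deg_Sx$ points used by $F\setminus S$ among the $d-\deg_Hx$ points not covered by $H$. This supplies every path with two ends, and the matchings of these ends have total weight $M_u(n-|S|)$. The last factor in \eqref{eq:count} is the probability that $P$ contains a given such matching, conditionally on $H\subseteq P$.
\end{proof}

\begin{theorem}[\cite{ah}]\label{thm:pgf}
For every $d\ge3$,
\[
\E_*u^X=\frac{M_u(n)}{M_1(n)}=\frac{\Gamma(n+\frac u2)\,\Gamma(\frac12)}{\Gamma(n+\frac12)\,\Gamma(\frac u2)}.
\]
Thus, under $\Prob_*$, $X$ is distributed as a sum of independent Bernoulli variables with means $1,\frac13,\dots,\frac1{2n-1}$. Moreover $(X-\mu_n)/\sigma_n\Rightarrow N(0,1)$, and
\begin{equation}\label{eq:annealed}
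\begin{gathered}
\E_*X=\mu_n+\tfrac34+o(1),\qquad
\Var_*X=\E_*X-\tfrac{\pi^2}8+o(1),\\
\Prob_*(X=1)\sim\tfrac12\sqrt{\pi/n}.
\end{gathered}
\end{equation}
\end{theorem}

\begin{proof}
For $H=\emptyset$, Lemma~\ref{lem:count} reads
\begin{equation}\label{eq:first}
\E Z(u)=\binom d2^n\frac{M_u(n)\,M_1(m)}{M_1(m+n)}.
\end{equation}
Hence $\E_*u^X=\E Z(u)/\E Z(1)=\prod_{j=0}^{n-1}\frac{u+2j}{1+2j}$. The remaining claims follow from Lindeberg's theorem, the asymptotics of harmonic sums, the identity $\sum_{j\ge0}(2j+1)^{-2}=\pi^2/8$, and Wallis's product.
\end{proof}

By \eqref{eq:first}, the only zero of $\E Z(u)$ in $|u|<2$ is a simple zero at the origin, where $Z(u)$ also vanishes. Therefore
\[
Y_n(u)=Z(u)/\E Z(u)
\]
is holomorphic in $|u|<2$. We shall compute its moments on the circle $\U=\{u:|u|=\frac32\}$.

\section{Weighted cycle lengths, and girth at least three}\label{sec:weights}

For a function $f$ of a 2-factor, write
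\[
\langle f\rangle_u=\sum_Fu^{X(F)}f(F)\Big/\sum_Fu^{X(F)},
\]
with both sums over all 2-factors on the $dn$ points. Products indexed by $C$ run over the cycles of the partial pairing in question. The next lemma is an instance of a standard estimate for convolutions; cf.\ \cite[Ch.~VI]{flajolet2009}.

\begin{lemma}\label{lem:average}
Fix $B>0$, $r\in(0,1)$, and a compact set $K\subset\mathbb C\setminus\{0,-2,-4,\dots\}$. Uniformly over $u\in K$ and complex sequences with $|\epsilon_i|\le Br^i$,
\[
\Bigl\langle\prod_C(1+\epsilon_{|C|})\Bigr\rangle_u\longrightarrow\exp\Bigl(\frac u2\sum_{i\ge1}\frac{\epsilon_i}i\Bigr).
\]
\end{lemma}

\begin{proof}
By Stirling's formula, uniformly for $u\in K$ and $n\ge0$,
\begin{equation}\label{eq:cn}
c_n(u):=[z^n](1-z)^{-u/2}=\frac{M_u(n)}{2^nn!}
\quad\text{satisfies}\quad
|c_n(u)|\asymp(n+1)^{\operatorname{Re}u/2-1}.
\end{equation}
For each $i\ge1$, there are $i!\,(d(d-1))^i/(2i)$ cycles on a given set of $i$ vertices. Put $A(z)=\exp(\frac u2\sum_i\epsilon_iz^i/i)=\sum_jA_jz^j$. By the exponential formula, the average in the lemma equals
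\[
\frac{[z^n](1-z)^{-u/2}A(z)}{c_n(u)}=\sum_{j=0}^nA_j\,\frac{c_{n-j}(u)}{c_n(u)}.
\]
Cauchy's estimate on $|z|=r^{-1/2}$ gives $A_j=O(r^{j/2})$. The ratio $c_{n-j}/c_n$ tends to $1$ for fixed $j$. It is bounded by a polynomial in $j$, by \eqref{eq:cn} and $1\le\frac{n+1}{n-j+1}\le j+1$. These estimates are uniform, so the sum tends to $A(1)$ uniformly.
\end{proof}

\begin{corollary}[\cite{ah}]\label{cor:girth}
Let $X'$ be distributed as $X$ under $\Prob_*$, conditioned on $F$ having girth at least $3$. Then $\E_*u^{X'}/\E_*u^X\to e^{-3(u-1)/4}$ uniformly on every such $K$. Furthermore $\E_*X'=\mu_n+o(1)$, $\Var_*X'=\sigma_n^2+O(1)$, $(X'-\mu_n)/\sigma_n\Rightarrow N(0,1)$, and $\Prob_*(X'=1)\sim e^{3/4}\,\Prob_*(X=1)$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:average} at $u$ and at $1$, with $\epsilon_1=\epsilon_2=-1$ and all other $\epsilon_i=0$. This gives the first claim. It also shows that the conditioning event has probability tending to $e^{-3/4}$, which gives the last. For the others, differentiate at $u=1$ or set $u=e^{\mathrm is/\sigma_n}$, and use Theorem~\ref{thm:pgf}.
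\end{proof}

\section{A transfer matrix and the short cycles of $G$}\label{sec:short}

When $H$ is a union of vertex-disjoint cycles, the weights in \eqref{eq:count} are recorded by the polynomial
\[
p_H(u,t)=\sum_{S\subseteq H}u^{X(S)}\,t^{|H\setminus S|}\prod_{x\in V(H)}\binom{k}{2-\deg_Sx}.
\]
Label a pair of $H$ by $0$ if it lies in $S$ and by $1$ otherwise. A vertex between labels $\alpha$ and $\beta$ contributes $\binom k{\alpha+\beta}$. So a cycle of length $i$ contributes $\operatorname{tr}T^i+u-1$, where
\[
T=\begin{pmatrix}1&kt\\ k&at\end{pmatrix},\qquad a=\binom k2,
\]
and the term $u-1$ corrects the weight of the all-zero labelling. This includes $i=1,2$. For $t\ge0$ the eigenvalues of $T$ are
\[
\rho=\tfrac12\bigl(1+at+\sqrt D\bigr),\qquad
\tau=\tfrac12\bigl(1+at-\sqrt D\bigr),\qquad
D=(1-at)^2+4k^2t,
\]
and therefore
\begin{equation}\label{eq:transfer}
p_H(u,t)=\prod_C\bigl(\rho^{|C|}+\tau^{|C|}+u-1\bigr).
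\end{equation}
Note that $\rho(0)=1$, and that $\rho>\max(1,|\tau|)$ for $t>0$. At $t_*=2/k$ we have $D=d^2$, $\rho=d-1$, and $\tau=-1$. Hence
\begin{equation}\label{eq:delta}
\frac{p_H(u,t_*)}{(d-1)^{|H|}}=\prod_C\bigl(1+\delta_{|C|}(u)\bigr),
\qquad\text{where}\quad
\delta_i(u)=\frac{u-1+(-1)^i}{(d-1)^i}.
\end{equation}
Let $\lambda_i=(d-1)^i/(2i)$, and let $(x)_r$ denote the falling factorial.

\begin{lemma}\label{lem:short}
For fixed integers $r_1,\dots,r_\ell\ge0$, uniformly for $u\in\U$,
\[
\E\prod_i(X_i)_{r_i}\to\prod_i\lambda_i^{r_i},\qquad
\E\Bigl[Y_n(u)\prod_i(X_i)_{r_i}\Bigr]\to\prod_i\bigl(\lambda_i(1+\delta_i(u))\bigr)^{r_i}.
\]
\end{lemma}

\begin{proof}
The first limit is the classical count of \cite{bollobas1980}. The expectation is the sum of $\Prob(H\subseteq P)\sim(dn)^{-|H|}$ over ordered lists of distinct cycles, $r_i$ of them of length $i$, whose union $H$ is a partial pairing. There are $(1+o(1))\prod_i\bigl((nd(d-1))^i/(2i)\bigr)^{r_i}$ vertex-disjoint lists. Any other list has $|H|>|V(H)|$, so the other lists contribute $O(1/n)$ in total.

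For the second limit, each term is multiplied by $\E[Y_n(u)\mid H\subseteq P]$. Divide \eqref{eq:count} by \eqref{eq:first}, and use $M_u(N-j)/M_u(N)\sim(2N)^{-j}$ for fixed $j$, together with the same relation for $M_1$. Up to $o(1)$, the multiplier is
\[
\Bigl(\frac d2\Bigr)^{|H|}\binom d2^{-|V(H)|}
\sum_Su^{X(S)}\,t_*^{|H\setminus S|}\prod_{x\in V(H)}\binom{d-\deg_Hx}{2-\deg_Sx}.
\]
This is bounded for all lists, and for vertex-disjoint lists it equals \eqref{eq:delta}.
\end{proof}

\section{The second moment as a single integral}\label{sec:second}

The exponent in our integral will be
\[
\phi(t)=\log\rho(t)-\tfrac k2\log(1+t).
\]

\begin{lemma}\label{lem:phi}
The function $\phi$ is strictly increasing on $[0,t_*]$ and strictly decreasing on $[t_*,\infty)$. Also $\phi(0)=0$,
\[
e^{\phi(t_*)}=(d-1)(k/d)^{k/2},\qquad\text{and}\qquad\phi''(t_*)=-\frac{k^5}{4d^3}.
\]
\end{lemma}

\begin{proof}
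Differentiating the formula for $\rho$ gives
\[
\rho'(t_*)=\frac{k^2(k+1)}{2d},\qquad \rho''(t)=-k^3(k+1)\,D^{-3/2}<0.
\]
Since $\rho(t_*)=k+1$ and $1+t_*=d/k$, we obtain the value of $\phi(t_*)$, as well as $\phi'(t_*)=0$ and
\[
\phi''(t_*)=-\frac{k^3}{d^3}-\frac{k^4}{4d^2}+\frac{k^3}{2d^2}=-\frac{k^5}{4d^3}.
\]
The function $h=\rho^{2/k}$ satisfies $h''<0$. For $k\ge2$ this is because $x^{2/k}$ is increasing and concave, and for $k=1$ it is because $\rho^2=\rho+t$. Finally, $\phi'$ has the sign of $(1+t)h'-h$, which vanishes at $t_*$ and has derivative $(1+t)h''<0$.
\end{proof}

\begin{proposition}\label{prop:second}
Uniformly for $u,v\in\U$,
\[
\E[Y_n(u)Y_n(v)]\longrightarrow\exp\Bigl(\sum_{i\ge1}\lambda_i\delta_i(u)\delta_i(v)\Bigr).
\]
\end{proposition}

\begin{proof}
All estimates below are uniform in $u,v\in\U$.

\textit{The integral.} Let $Q(t)=\langle p_F(v,t)\rangle_u=\sum_jq_jt^j$. Its degree is at most $m$, because a nonzero term of $p_F$ has $2|F\setminus S|=\sum_x(2-\deg_Sx)\le kn$. All 2-factors are equally likely to lie in $P$, so Lemma~\ref{lem:count} with $H=F$ gives
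\[
\E[Y_n(u)Z(v)]=\bigl\langle\E[Z(v)\mid F\subseteq P]\bigr\rangle_u
=\sum_{j=0}^mq_j\,\frac{M_v(j)\,M_1(m-j)}{M_1(m)}.
\]
For each $j\ge1$, apply the beta integral
\[
\Gamma(\alpha)\Gamma(\beta)=\Gamma(\alpha+\beta)\int_0^\infty\frac{t^{\alpha-1}\,dt}{(1+t)^{\alpha+\beta}}
\]
with $\alpha=j+\frac v2$ and $\beta=m-j+\frac12$, both of which have positive real part. With $\omega(t)=t^{v/2-1}(1+t)^{-(v+1)/2}$, this yields the exact formula
\begin{equation}\label{eq:integral}
\E[Y_n(u)Z(v)]=q_0+\frac{\Gamma(m+\frac{v+1}2)}{\Gamma(\frac v2)\Gamma(m+\frac12)}\,I,
\qquad
I=\int_0^\infty\frac{Q(t)-q_0}{(1+t)^m}\,\omega(t)\,dt.
\end{equation}

\textit{Away from $t_*$.} The polynomial $p_F$ has nonnegative coefficients. By \eqref{eq:transfer}, $|u|^{X(F)}p_F(|v|,t)\le4^{X(F)}\rho^n$, since $\frac32(\rho^i+\tau^i+\frac12)\le4\rho^i$. So \eqref{eq:cn} gives, for $t\ge0$,
\[
\sum_j|q_j|\,t^j\le\frac{c_n(4)}{|c_n(u)|}\,\rho(t)^n=O(n^3)\,\rho(t)^n.
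\]
In particular $q_0=O(n^3)$. For $t\le1/n$ we also have $|Q(t)-q_0|\le nt\sum_j|q_j|n^{-j}=O(n^4t)$, as $\rho(1/n)^n=O(1)$. Thus, for all $t>0$, the integrand of $I$ has modulus
\[
O(n^4)\,e^{n\phi(t)}\min(1,t)\,|\omega(t)|.
\]
The function $\min(1,t)|\omega(t)|$ is $O(t^{-3/4})$ at $0$ and $O(t^{-3/2})$ at infinity, so it is integrable. By Lemma~\ref{lem:phi}, the part of $I$ outside $J=[t_*/2,2t_*]$ is exponentially smaller than $e^{n\phi(t_*)}$.

\textit{Near $t_*$.} For $t\in J$, we may apply Lemma~\ref{lem:average} to \eqref{eq:transfer} with $\epsilon_i(t)=(\tau^i+v-1)/\rho^i$. Since $q_0=o(\rho^n)$ there, uniformly on $J$ we have
\[
Q(t)-q_0=\rho(t)^n\bigl(g(t)+o(1)\bigr),\qquad g(t)=\exp\Bigl(\frac u2\sum_{i\ge1}\frac{\epsilon_i(t)}i\Bigr).
\]
The amplitude $g\omega$ is continuous in $(t,u,v)\in J\times\U^2$, so Laplace's method gives
\[
I=\sqrt{\frac{2\pi}{n|\phi''(t_*)|}}\;e^{n\phi(t_*)}\bigl(g(t_*)\,\omega(t_*)+o(1)\bigr).
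\]

\textit{The constant.} By Stirling's formula, the coefficient of $I$ in \eqref{eq:integral} is asymptotic to $m^{v/2}/\Gamma(\frac v2)$, and \eqref{eq:first} becomes
\[
\E Z(v)=\binom d2^n\frac{\Gamma(n+\frac v2)\,\Gamma(m+\frac12)}{\Gamma(\frac v2)\,\Gamma(m+n+\frac12)}
\sim\frac{\sqrt{2\pi}\;n^{(v-1)/2}}{\Gamma(\frac v2)}\,e^{n\phi(t_*)}.
\]
As $\phi(t_*)>0$, the term $q_0$ is negligible. Dividing \eqref{eq:integral} by $\E Z(v)$, we find that $\E[Y_n(u)Y_n(v)]$ tends to
\[
\Bigl(\frac k2\Bigr)^{v/2}\,\frac{2d^{3/2}}{k^{5/2}}\,
\Bigl(\frac2k\Bigr)^{v/2-1}\Bigl(\frac kd\Bigr)^{(v+1)/2}g(t_*)
=\Bigl(\frac dk\Bigr)^{1-v/2}\exp\Bigl(\frac u2\sum_{i\ge1}\frac{\delta_i(v)}i\Bigr).
\]
This is the stated limit, because $\lambda_i\delta_i(u)=\frac u{2i}-\frac1i\mathbf 1_{\{i\text{ odd}\}}$ and
\[
-\sum_{i\text{ odd}}\frac{\delta_i(v)}i=(2-v)\sum_{i\text{ odd}}\frac1{i(d-1)^i}=\Bigl(1-\frac v2\Bigr)\log\frac d{d-2}.\qedhere
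\]
\end{proof}

\section{The cycle count conditioned on $G$}\label{sec:conditional}

\subsection{Small subgraph conditioning on a circle}

Let $\xi_i\sim\mathrm{Poisson}(\lambda_i)$, $i\ge1$, be independent, and define
\[
W(u)=\prod_{i\ge1}\bigl(1+\delta_i(u)\bigr)^{\xi_i}e^{-\lambda_i\delta_i(u)}.
\]
For $|u|\le2$ and $i\ge3$ we have $|\delta_i(u)|\le4(d-1)^{-i}\le\frac12$. The $i$-th factor then has the logarithm $(\xi_i-\lambda_i)\delta_i(u)+O(\xi_i(d-1)^{-2i})$, whose maximum modulus on the disk has expectation $O((d-1)^{-i/2})$. So, almost surely, the series of these logarithms converges absolutely and uniformly. In particular, $W$ is holomorphic in $|u|<2$, the product over $i\ge3$ has no zeros there, and $W(1)>0$.

Recall that $\E[(\xi_i)_rz^{\xi_i}]=(\lambda_iz)^re^{\lambda_i(z-1)}$. It follows that the partial products of $W(u)$ form a martingale whose squared $L^2$ norms are at most $\exp(\sum_i\lambda_i|\delta_i(u)|^2)<\infty$. Using the same identity and passing to the $L^2$ limit gives
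\begin{equation}\label{eq:Wmoments}
\begin{aligned}
\E[W(u)W(v)]&=\exp\Bigl(\sum_i\lambda_i\delta_i(u)\delta_i(v)\Bigr),\\
\E\Bigl[W(u)\prod_i(\xi_i)_{r_i}\Bigr]&=\prod_i\bigl(\lambda_i(1+\delta_i(u))\bigr)^{r_i}.
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:ssc}
For a uniform pairing,
\begin{multline*}
\bigl(Y_n(0),Y_n(1),Y_n'(1),Y_n''(1),X_1,X_2\bigr)\\
\Longrightarrow\bigl(W(0),W(1),W'(1),W''(1),\xi_1,\xi_2\bigr).
\end{multline*}
\end{lemma}

\begin{proof}
Let $y_n$ be one of the first four coordinates on the left, and $w$ the corresponding coordinate on the right; both are real. By Cauchy's formula, $y_n=\int_\U Y_n\,d\nu$ and $w=\int_\U W\,d\nu$ for a fixed finite complex measure $\nu$. For any real polynomial $f$ in finitely many variables,
\begin{equation}\label{eq:L2}
\E\bigl(y_n-f(X_1,X_2,\dots)\bigr)^2\longrightarrow\E\bigl(w-f(\xi_1,\xi_2,\dots)\bigr)^2.
\end{equation}
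To see this, expand the squares and use Fubini's theorem and \eqref{eq:Wmoments}. Proposition~\ref{prop:second} gives $\E y_n^2\to\E w^2$. Lemma~\ref{lem:short} handles the other two terms, since products of falling factorials span the polynomials.

Poisson variables have exponential moments, so polynomials in $\xi_1,\dots,\xi_\ell$ are dense among the square-integrable functions of these variables. Also $\E[w\mid\xi_1,\dots,\xi_\ell]\to w$ in $L^2$. Given $\varepsilon>0$, we can therefore choose $f$, for each of the four coordinates, so that the limit in \eqref{eq:L2} is below $\varepsilon^2$. Replace the coordinates by these polynomials in both vectors. For large $n$, this changes the expectation of a bounded Lipschitz test function by $O(\varepsilon)$. After the replacement, convergence holds because $(X_i)_{i\le\ell}\Rightarrow(\xi_i)_{i\le\ell}$ for every $\ell$, by Lemma~\ref{lem:short} and the method of moments. Now let $\varepsilon\to0$.
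\end{proof}

\begin{remark}
The values $Y_n(0)$ and $Y_n(1)$ are the numbers of Hamilton cycles and of 2-factors, each divided by its mean. Lemma~\ref{lem:ssc} thus also recovers their limit laws \cite{janson1995,robalewska1996}.
\end{remark}

\subsection{Hamilton cycles, mean, variance, and central limit theorem}

\begin{theorem}\label{thm:main}
Fix $d\ge3$, and let $G$ be a uniform simple $d$-regular graph on $[n]$. With probability tending to $1$, $G$ has a 2-factor. Let $X$ count the cycles of a uniform 2-factor of $G$ (with $X=0$ if there is none), and put $\theta_i=1/((d-1)^i+(-1)^i)$. Then:
\begin{enumerate}
\item[\textup{(i)}]
$\displaystyle\sqrt n\,\Prob(X=1\mid G)\Longrightarrow\frac{\sqrt\pi\,e^{3/4}}2\prod_{i\ge3}(1-\theta_i)^{\xi_i}e^{1/(2i)}$;
\item[\textup{(ii)}]
$\displaystyle\E[X\mid G]-\mu_n\Longrightarrow\sum_{i\ge3}\Bigl(\theta_i\xi_i-\frac1{2i}\Bigr)$;
\item[\textup{(iii)}]
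$\displaystyle\Var(X\mid G)-\mu_n\Longrightarrow-\frac{\pi^2}8+\sum_{i\ge3}\Bigl(\theta_i(1-\theta_i)\xi_i-\frac1{2i}\Bigr)$, and in particular $\Var(X\mid G)=\sigma_n^2+O_p(1)$;
\item[\textup{(iv)}]
$\E[\psi((X-\mu_n)/\sigma_n)\mid G]\to\E\psi(N)$ in probability for each bounded continuous $\psi$, where $N$ is standard normal.
\end{enumerate}
Almost surely, the product converges to a value in $(0,\infty)$ and both series converge. The limit in \textup{(ii)} has variance $\sum_{i\ge3}\lambda_i\theta_i^2<\infty$.
\end{theorem}

\begin{proof}
The event $X_1=X_2=0$ concerns integer-valued coordinates and has positive limiting probability. So Lemma~\ref{lem:ssc} remains valid when the two sides are conditioned on $X_1=X_2=0$ and on $\xi_1=\xi_2=0$, as they are from now on. Since $W(1)>0$, the graph $G$ has a 2-factor with probability tending to $1$, and $1/Y_n(1)=O_p(1)$. Whenever $G$ has a 2-factor,
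\begin{equation}\label{eq:factor}
\E[u^X\mid G]=\frac{Z(u)}{Z(1)}=\E_*u^X\cdot\frac{Y_n(u)}{Y_n(1)}.
\end{equation}
The limiting counterpart of the last factor is
\begin{equation}\label{eq:ratio}
\frac{W(u)}{W(1)}=e^{-3(u-1)/4}\prod_{i\ge3}\bigl(1+(u-1)\theta_i\bigr)^{\xi_i}e^{-(u-1)/(2i)}.
\end{equation}

\textit{Hamilton cycles.} The coefficient of $u$ in \eqref{eq:factor} is
\[
\Prob(X=1\mid G)=\Prob_*(X=1)\,Y_n(0)/Y_n(1).
\]
So (i) follows from \eqref{eq:annealed}, Lemma~\ref{lem:ssc}, and \eqref{eq:ratio} at $u=0$. We saw above that the product converges and is nonzero.

\textit{Mean and variance.} A distribution with generating function $f$ has mean $(\log f)'(1)$ and variance $(\log f)'(1)+(\log f)''(1)$. Hence \eqref{eq:factor} gives
\begin{align*}
\E[X\mid G]&=\E_*X+(\log Y_n)'(1),\\
\Var(X\mid G)&=\Var_*X+(\log Y_n)'(1)+(\log Y_n)''(1).
\end{align*}
By Lemma~\ref{lem:ssc}, the two logarithmic derivatives converge jointly in distribution to those of $W$. The logarithm of \eqref{eq:ratio} converges uniformly, so it may be differentiated term by term:
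\[
(\log W)'(1)=-\frac34+\sum_{i\ge3}\Bigl(\theta_i\xi_i-\frac1{2i}\Bigr),\qquad
(\log W)''(1)=-\sum_{i\ge3}\theta_i^2\xi_i.
\]
Together with \eqref{eq:annealed}, this proves (ii) and (iii). The terms in (ii) are independent, with summable means and summable variances $\lambda_i\theta_i^2$, which gives the variance of the limit.

\textit{Central limit theorem.} Put $K_n=Y_n(1)^{-1}\int_\U|Y_n(z)|\,|dz|$. By Proposition~\ref{prop:second} with $v=\bar u$, the integral has bounded expectation, also after conditioning on simplicity. Thus $K_n=O_p(1)$. The set $\mathcal G_n$ of graphs that have a 2-factor and satisfy $K_n\le\sqrt{\sigma_n}$ therefore has probability tending to $1$. Cauchy's formula gives
\[
\bigl|Y_n(u)/Y_n(1)-1\bigr|\le K_n\,|u-1|\qquad(|u|\le1).
\]
Take any deterministic sequence $G_n\in\mathcal G_n$, fix $s\in\mathbb R$, and set $u=e^{\mathrm is/\sigma_n}$ in \eqref{eq:factor}. The last factor is $1+O(\sigma_n^{-1/2})$. By Theorem~\ref{thm:pgf}, the characteristic function of $(X-\mu_n)/\sigma_n$ given $G=G_n$ tends to $e^{-s^2/2}$. L\'evy's continuity theorem then shows that $\E[\psi((X-\mu_n)/\sigma_n)\mid G=G_n]\to\E\psi(N)$. As the sequence was arbitrary, this convergence is uniform over $\mathcal G_n$, which proves (iv).
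\end{proof}

\end{document}
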